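\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}

\title{Curvature bounds and Lipschitz transportation of volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

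\begin{document}

\begin{abstract}
We show that the normalized volume of a closed $n$-manifold with sectional curvature at least $1$ is a Lipschitz image of the uniform measure on $\Sph^{n+1}$, and of the Gaussian measure on $\R^{n+1}$, with a constant that depends only on $n$ and a lower bound on the volume. The same holds for Alexandrov spaces and for Einstein manifolds with $\Ric=(n-1)g$, and no volume bound is needed under a two-sided bound on the sectional curvature. For these spaces, E.~Milman's contraction conjecture, which is false in general, therefore holds up to a uniform constant and one additional dimension.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Summary}
Caffarelli's theorem \cite{Caf} says that a measure which is more log-concave than the Gaussian is the image of the Gaussian under a contraction. E.~Milman \cite{Mil} conjectured a Riemannian counterpart, with the round sphere in the role of the Gaussian and a lower Ricci bound in the role of log-concavity. The conjecture is now known to hold for surfaces \cite{AHZ} and to fail in general \cite{Ary}. For weighted manifolds of positive curvature there may be no Lipschitz transport from the Gaussian at all \cite{DM}. This leaves a more basic question: in higher dimensions, do curvature bounds give transport maps from a model space with \emph{any} uniform Lipschitz constant?

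We answer this question affirmatively for three standard classes of comparison geometry: non-collapsed spaces with a lower sectional curvature bound, non-collapsed manifolds with bounded Ricci curvature, and arbitrarily collapsed manifolds with bounded sectional curvature. We assume nothing about the topology of the space, nor that it is close to a sphere. All three cases follow from one criterion, which asks that Euclidean patches at consecutive scales can be joined in a bounded number of steps.

\subsection*{Organization}
The rest of Section \ref{sec:intro} sets up the problem and states the results. Section \ref{sec:map} builds the transport map from the criterion, and Section \ref{sec:curv} derives the criterion from curvature bounds. Section \ref{sec:obs} shows that some Euclidean structure in the target is necessary.

\subsection{Spaces}
Fix an integer $n\ge2$ and numbers $D,v>0$. We consider compact connected $n$-dimensional spaces $X$ of diameter at most $D$, of one of the following types:
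\begin{enumerate}[(a)]
\item Alexandrov spaces with curvature at least $-1$ and $\HH^n(X)\ge v$;
\item closed Riemannian manifolds with $-(n-1)g\le\Ric\le(n-1)g$ and $\HH^n(X)\ge v$;
\item closed Riemannian manifolds with $|\sec|\le1$.
\end{enumerate}
Here $\HH^n$ is the Hausdorff measure, which on a manifold is the Riemannian volume. Type (a) includes the Riemannian manifolds with $\sec\ge-1$ and volume at least $v$. The \textbf{normalized volume} of $X$ is $\mu_X:=\HH^n/\HH^n(X)$. We write $B(x,r)$ for closed balls, $\BB$ for the closed unit ball of $\R^n$, $\LL^n$ for Lebesgue measure, and $\gamma_m$ for the standard Gaussian measure on $\R^m$.

\subsection{Transportation of measure and Milman's conjecture}
A measure $\mu$ is an \emph{$L$-Lipschitz image} of a measure $\nu$ if $\mu=T_\#\nu$ for an $L$-Lipschitz map $T$. Composition with $T$ preserves the distribution of a function and multiplies its gradient by at most $L$. Hence a single map carries over, all at once, the isoperimetric, Sobolev and spectral estimates of $\nu$. Milman's conjecture asserted that, for a metric on $\Sph^n$ with $\Ric\ge(n-1)g$, the normalized volume is a $1$-Lipschitz image of $\mu_{\Sph^n}$.

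The difficulty in the problem studied here is uniformity. Manifolds of types (a) and (b) can converge to singular spaces, and in case (a) the singular set of the limit can be dense. Manifolds of type (c) can collapse, and they may have infinitely many topological types.

\subsection{The collar transport map}
Our map is defined on a cube of dimension $n+1$. We cut the cube into boxes, remove a thin collar from each box, cut up what is left, and repeat. Each box is assigned to a small ball in $X$. Its collar carries a homotopy which leads from a Euclidean patch near the ball of the parent box to a patch near its own ball. A box that supplies a ball of radius $r$ has volume at least of order $r^n$, so one expects its sides to be at least of order $r^{n/(n+1)}\gg r$. This gain, which is due to the extra dimension, absorbs a constant loss in the Lipschitz bound at every generation.

It remains to make the image measure exactly equal to $\mu_X$. We corrugate the homotopies so that they never concentrate mass, and the collars then contribute at most $\mu_X/2$. A fixed point argument chooses the volumes of the boxes so that the points lying in no collar contribute precisely the rest.

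\subsection*{Related literature}
The closest earlier work is that of Aryan, Han \& Zhu \cite{AHZ}, who obtain the sharp constant $1$ for surfaces and, in higher dimensions, for certain convex targets. Ge \& Serres \cite{GS} treat nearly round spheres. Fathi, Mikulincer \& Shenfeld \cite{FMS} use the heat flow map of Kim \& Milman \cite{KM} to transport between two measures on the same manifold, with bounds that involve the full curvature tensor. The benefit of a source of larger dimension was emphasized by Mikulincer \& Shenfeld \cite{MS}. We know of no earlier bound that is uniform over any of the classes (a)--(c) when $n\ge3$.

The scheme of nested boxes and collars is due to Kaufman \cite{Kau}, and Haj\l asz \& Tyson \cite{HT} used it to map cubes onto general length spaces. Their maps send the collars onto curves, so the image measures have a singular part. Corrugation is a standard device of convex integration \cite{Gro}.

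\subsection{Patches and the multiscale chain criterion}
Let $(X,d)$ be a compact metric space of diameter at most $1$, let $\mu$ be a Borel probability measure on $X$, and let $A,M\ge1$. An \emph{$M$-patch at $(x,r)$} is a map $\psi:\BB\to B(x,Mr)$ such that
\[
\Lip(\psi)\le Mr\qquad\text{and}\qquad \psi_\#\LL^n\le\frac{M}{\mu(B(x,r))}\,\mu .
\]
Patches need not be injective. Two patches are \emph{$M$-linked} if they can be labeled $\psi,\psi'$ so that $\psi'=\psi\circ\tau$ for an $M$-bi-Lipschitz embedding $\tau:\BB\to\frac12\BB$. An \emph{$M$-chain at $(x,r)$} is a sequence of at most $M$ maps, all of them $M$-patches at $(x,r)$, in which consecutive terms are $M$-linked.

\begin{definition}
\label{def:chain}
The space $(X,d,\mu)$ satisfies the \emph{multiscale chain criterion} with constants $(n,A,M)$ if
\begin{equation}
\label{eq:doubling}
\mu(B(x,R))\le A(R/r)^n\mu(B(x,r))\qquad\text{for all }x\in X,\ 0<r\le R,
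\end{equation}
and there are maps $\psi_{x,r}:\BB\to X$, for $x\in X$ and $0<r\le1$, such that $\psi_{x,r}$ and $\psi_{x',r/2}$ are the two ends of an $M$-chain at $(x,r)$ whenever $d(x,x')\le2r$.
\end{definition}

\subsection{Results}

\begin{theorem*}
Let $X$ be of type \textup{(a)}, \textup{(b)} or \textup{(c)}. Then $\mu_X$ is an $L$-Lipschitz image of $\mu_{\Sph^{n+1}}$, and also of $\gamma_{n+1}$. Here $L=L(n,D,v)$ in cases \textup{(a)} and \textup{(b)}, and $L=L(n,D)$ in case \textup{(c)}.
\end{theorem*}

\begin{example}{\textnormal{(\textbf{Positive curvature})}}
If $\Ric\ge(n-1)g$, then the diameter is at most $\pi$ by Myers' theorem. We thus obtain a constant $L(n,v)$ for all closed manifolds of volume at least $v$ that satisfy either $\sec\ge1$ or $\Ric=(n-1)g$. After rescaling, case (c) gives a constant $L(n,\Lambda)$ when $1\le\sec\le\Lambda$, whatever the volume.

For K\"ahler--Einstein manifolds with $\Ric=(n-1)g$, the constant depends on the dimension alone. Indeed, with $n=2m$,
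\[
\vol(X)=\Big(\frac{2\pi}{n-1}\Big)^m\frac{c_1(X)^m}{m!},
\]
and $c_1(X)^m$ is a positive integer.
\end{example}

The main theorem is the combination of the next two statements.

\begin{theorem}{\textnormal{(Chains give transport)}}
\label{thm:map}
If $(X,d,\mu)$ satisfies the multiscale chain criterion with constants $(n,A,M)$, then $\mu$ is an $L(n,A,M)$-Lipschitz image of each of the following: the uniform probability measure on $[-1,1]^{n+1}$, the measure $\mu_{\Sph^{n+1}}$, and $\gamma_{n+1}$.
\end{theorem}

\begin{theorem}{\textnormal{(Curvature gives chains)}}
\label{thm:curv}
If $X$ is of type \textup{(a)}, \textup{(b)} or \textup{(c)}, then $(X,d/D,\mu_X)$ satisfies the multiscale chain criterion with constants $(n,A,M)$, where $A$ and $M$ depend only on $n,D,v$. In case \textup{(c)} they do not depend on $v$.
\end{theorem}

Many of the individual inequalities which the map transfers were already known for these spaces from comparison geometry. The existence of the map is a stronger property, and it imposes a constraint that such inequalities do not detect.

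\begin{theorem}{\textnormal{(Transport forces a rectifiable piece)}}
\label{thm:obs}
Let $X$ be a metric space of Hausdorff dimension $Q\in(0,\infty)$, and let $T:\R^m\to X$ be a Lipschitz map with $T_\#\gamma_m\ll\HH^Q$. Then $Q$ is an integer, and $X$ contains a Lipschitz image of a ball of $\R^Q$ with positive $\HH^Q$-measure.
\end{theorem}

\begin{remark}
Our results stop short of a bound under Milman's hypothesis $\Ric\ge(n-1)g$ alone. We also do not decide whether the dependence on $v$ can be removed in cases (a) and (b), or whether $\Sph^{n+1}$ can be replaced by $\Sph^n$. In those two cases the constant comes from a compactness argument and is not explicit.
\end{remark}

\section{The collar transport map}
\label{sec:map}

This section proves Theorem \ref{thm:map}. Put $N:=n+1$, $I:=[-1,1]^N$ and $\Sigma:=\partial I$, and let $\lambda$ and $\sigma$ be the uniform probability measures on $I$ and $\Sigma$. A \emph{box} is a product of closed intervals. A \emph{box map} is an affine map whose linear part is diagonal with positive entries.

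We begin with two Euclidean lemmas. The first deforms the identity into a bi-Lipschitz embedding without concentrating mass at any time.

\begin{lemma}
\label{lem:zigzag}
Let $K\ge1$ and let $\tau:\BB\to\frac12\BB$ be a $K$-bi-Lipschitz embedding. There are $C=C(n,K)$ and a $C$-Lipschitz map $h:\frac12\BB\times[0,1]\to\BB$ such that the maps $h_t:=h(\cdot,t)$ satisfy $h_0=\Id$, $h_1=\tau$, and
\[
(h_t)_\#\big(\LL^n|_{\frac12\BB}\big)\le C\LL^n\qquad\text{for all }t\in[0,1].
\]
\end{lemma}

\begin{proof}
For an integer $j\ge0$ and $2^{-j-1}\le s\le2^{-j}$, let $S_s:=2^{-j}\Z\cup(s+2^{-j}\Z)$. The two definitions agree when $s$ is a power of $2$. Set $\zeta(a,s):=\dist(a,S_s)$ for $a\in\R$, and $\zeta(a,0):=0$. Then $0\le\zeta(a,s)\le s/2$, and $\zeta$ is $1$-Lipschitz in each variable. For $s>0$, the function $\zeta(\cdot,s)$ has period $2^{-j}\ge s$, and each period consists of at most four intervals on which it is affine with slope $\pm1$. Call a product of $n$ such intervals a \emph{brick}. The map $Z(y,s):=(\zeta(y_i,s))_{i\le n}$ is an isometry on each brick.

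Write $\bar t:=\min(t,1-t)$ and define
\[
h_t(y):=(1-t)y+t\tau(y)+2K\,Z(y,s_t),\qquad s_t:=\frac{\bar t}{2K\sqrt n}.
\]
The last term has norm at most $\bar t/2$. So $h$ takes values in $\BB$, has the required endpoints, and is $C(n,K)$-Lipschitz. The measure bound is clear for $t\in\{0,1\}$, so let $0<t<1$.

The map $(1-t)\Id+t\tau$ is $K$-Lipschitz. Hence, for $y,y'\in\frac12\BB$ in the same brick,
\begin{equation}
\label{eq:expand}
|h_t(y)-h_t(y')|\ge(2K-K)|y-y'|\ge|y-y'|.
\end{equation}
Moreover, $|h_t-\Id|\le2\bar t$ if $t\le\frac12$, and $|h_t-\tau|\le2\bar t$ if $t\ge\frac12$. In both cases every fiber of $h_t$ has diameter at most $4K\bar t=8K^2\sqrt n\,s_t$, so it meets at most $C(n,K)$ bricks. Summing over the bricks $R$ and using \eqref{eq:expand}, we get for every Borel set $E$
\[
\LL^n(h_t^{-1}E)\le\sum_R\LL^n\big(E\cap h_t(R\cap\tfrac12\BB)\big)\le C(n,K)\,\LL^n(E).\qedhere
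\]
\end{proof}

The second lemma cuts the cube into well-shaped boxes of prescribed volumes.

\begin{lemma}
\label{lem:cut}
There is $c_N>0$ with the following property. Fix $m\ge1$. To every probability vector $(p_1,\dots,p_m)$ with $p_i\le8p_j$ for all $i,j$, one can assign boxes $R_1,\dots,R_m$ which tile $I$, satisfy $\lambda(R_i)=p_i$, have all sides at least $2c_Nm^{-1/N}$, and depend continuously on the vector.
\end{lemma}

\begin{proof}
We prove this for every $N\ge1$ by induction. Since $p_i\ge1/(8m)$, consecutive intervals work for $N=1$. For $N\ge2$, let $\ell:=\lceil m^{1/N}\rceil\le m$. Split the indices, once and for all, into $\ell$ groups whose sizes lie between $m/(2\ell)$ and $2m/\ell$. Cut $I$ along the first coordinate into $\ell$ slabs whose measures are the total weights of the groups. Each slab has relative thickness at least $1/(16\ell)\ge m^{-1/N}/32$. Now cut the cross-section of each slab by the inductive rule, applied to the normalized weights of its group. A group has at most $2m^{1-1/N}$ members, so the remaining sides have relative length at least $c_{N-1}m^{-1/N}/2$.
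\end{proof}

We now describe the tree that indexes the construction. Let $\theta\le1/8$ be a power of $1/2$, to be fixed in \eqref{eq:theta}. By the nested cube theorem \cite[Theorem 2.1]{KRS}, there are finite Borel partitions $\mathcal Q_k$ of $X$, each refining the previous one, and points $x_q$ such that
\begin{equation}
\label{eq:cells}
B(x_q,\theta^k/5)\subset q\subset B(x_q,2\theta^k)\qquad\text{for }q\in\mathcal Q_k,\ k\ge0.
\end{equation}
As the diameter is at most $1$, we may take $\mathcal Q_0=\{X\}$. If $q'\in\mathcal Q_{k+1}$ lies in $q\in\mathcal Q_k$, then $q\subset B(x_{q'},4\theta^k)$, so \eqref{eq:doubling} gives
\[
\mu(q')\ge\epsilon\,\mu(q),\qquad\epsilon:=A^{-1}(\theta/20)^n.
\]

A node $\xi$ of generation $|\xi|=k$ carries a cell $q_\xi\in\mathcal Q_k$, with center $x_\xi$, and a share $\alpha_\xi\in(0,1]$. The root carries the cell $X$ and the share $1$. For each $q'\in\mathcal Q_{k+1}$ contained in $q_\xi$, the node $\xi$ has
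\[
j=\Big\lceil\frac{\mu(q')}{\epsilon\,\mu(q_\xi)}\Big\rceil
\]
children with cell $q'$, each with share $\alpha_\xi/j$. We denote the parent of $\xi$ by $\hat\xi$, and for a measure $\rho$ on $X$ we write $\rho[\xi]:=\alpha_\xi\rho(q_\xi)$. By construction, $\rho[\xi]$ is the sum of the corresponding quantities over the children of $\xi$, and
\begin{equation}
\label{eq:tree}
\sum_{|\xi|=k}\alpha_\xi\mathbf 1_{q_\xi}=1,\qquad\frac\epsilon2\le\frac{\mu[\xi]}{\mu[\hat\xi]}\le\epsilon.
\end{equation}
In particular, each node has at most $2/\epsilon$ children.

Set $\delta:=c_N(\epsilon/2)^{1/N}$, which has the form $c(n,A)\,\theta^{n/N}$. Since $n/N<1$, we can fix $\theta=\theta(n,A)$ so that
\begin{equation}
\label{eq:theta}
\delta\ge4\theta.
\end{equation}
Let $\mathcal E$ be the convex set of box maps $e:I\to I$ whose diagonal entries are all at least $\delta$. From now on, $C,C_1,C_2$ denote constants, at least $1$, which depend only on $n,A,M$.

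Next we construct the homotopies that the collars will carry. Consider the linear map
\[
\Pi:\R^N\to\R^n,\qquad\Pi(z):=\frac1{4\sqrt n}(z_1-z_N,\dots,z_n-z_N).
\]
It maps $I$ into $\frac12\BB$ and is injective on every coordinate hyperplane. Looking at one facet of $I$ at a time, we see that
\begin{equation}
\label{eq:proj}
(\Pi\circ e)_\#\sigma\le C\,\LL^n|_{\frac12\BB}\qquad\text{for all }e\in\mathcal E.
\end{equation}
Put $\psi_\xi:=\psi_{x_\xi,\theta^{|\xi|}}$, with the maps of Definition \ref{def:chain}.

\begin{lemma}
\label{lem:homotopy}
For every node $\xi$ with $|\xi|=k\ge1$ and every $e\in\mathcal E$, there is a $C_1\theta^k$-Lipschitz map $H_{\xi,e}:\Sigma\times[0,1]\to X$, depending continuously on $e$ in the uniform metric, such that
\[
H_{\xi,e}(u,0)=\psi_{\hat\xi}(\Pi e(u)),\qquad H_{\xi,e}(u,1)=\psi_\xi(\Pi u).
\]
The images of $H_{\xi,e}$, $\psi_\xi$ and $\psi_{\hat\xi}$ lie in $B(x_\xi,C_1\theta^k)$. Moreover, the probability measures $\beta_{\xi,e}:=(H_{\xi,e})_\#(\sigma\otimes dt)$ satisfy, for any choice of $e_\xi\in\mathcal E$,
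\begin{equation}
\label{eq:generation}
\sum_{|\xi|=k}\mu[\xi]\,\beta_{\xi,e_\xi}\le C_2\,\mu.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:cells}, $d(x_{\hat\xi},x_\xi)\le2\theta^{k-1}$. The criterion joins $\psi_{\hat\xi}$ to $\psi_{x_\xi,\theta^{k-1}/2}$, joins this map to $\psi_{x_\xi,\theta^{k-1}/4}$, and so on, reaching $\psi_\xi$ after $\log_2(1/\theta)$ steps. By \eqref{eq:doubling}, the concatenation is a $C$-chain at $(x_\xi,\theta^k)$. We fix it independently of $e$.

The first stage of the homotopy is
\[
(u,t)\mapsto\psi_{\hat\xi}\big(\Pi((1-t)e(u)+tu)\big),
\]
which ends at $\psi_{\hat\xi}\circ\Pi$. Then, for each link $\psi'=\psi\circ\tau$ of the chain, we take $h$ from Lemma \ref{lem:zigzag} and use the stage $(u,t)\mapsto\psi(h_t(\Pi u))$, or its time reversal, to pass between $\psi\circ\Pi$ and $\psi'\circ\Pi$. Let $H_{\xi,e}$ run through these at most $C$ stages, giving equal time to each. Only the first stage involves $e$, and it does so continuously. The bounds on the Lipschitz constant and on the images follow from the definition of a patch. That definition, together with \eqref{eq:proj} and Lemma \ref{lem:zigzag}, also gives
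\[
\beta_{\xi,e}\le C_1\frac{\mathbf 1_{B(x_\xi,C_1\theta^k)}}{\mu(B(x_\xi,\theta^k))}\,\mu.
\]

To prove \eqref{eq:generation}, fix $x\in X$ and let $U:=B(x,(C_1+2)\theta^k)$. If $d(x,x_\xi)\le C_1\theta^k$, then
\[
q_\xi\subset U\subset B(x_\xi,(2C_1+2)\theta^k).
\]
By the first inclusion and \eqref{eq:tree}, the numbers $\mu[\xi]$ of these nodes add up to at most $\mu(U)$. By the second inclusion, $\mu(U)\le A(2C_1+2)^n\mu(B(x_\xi,\theta^k))$. Hence \eqref{eq:generation} holds with $C_2:=AC_1(2C_1+2)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:map}]
Let $\eta:=1/(2C_2)\le\frac12$, and let $\mathcal K$ be the set of Borel measures $\rho$ on $X$ with
\[
\tfrac12\mu\le\rho\le\mu,\qquad\rho(X)=1-\eta.
\]
We build a Lipschitz map $T^\rho:I\to X$ for every $\rho\in\mathcal K$, and then choose $\rho$.

\medskip
\emph{Step 1: the boxes.} For $|\xi|=k$ put
\[
w_\xi:=\eta2^{-k}\mu[\xi],\qquad p_\xi:=\rho[\xi]+w_\xi,\qquad m_\xi:=\rho[\xi]+2w_\xi.
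\]
The root has $p_\xi=1$, and for every node the sum of $m_{\xi'}$ over its children $\xi'$ equals $p_\xi$. Since $\frac12\mu[\xi]\le m_\xi\le2\mu[\xi]$, it follows from \eqref{eq:tree} that the numbers $m_\xi$ of two siblings differ by a factor of at most $8$.

Apply Lemma \ref{lem:cut} to the weights $m_\xi/p_{\hat\xi}$ of each family of siblings, and let $e_\xi$ be the box map from $I$ onto the box assigned to $\xi$. Then $e_\xi\in\mathcal E$. Starting from $b_{\mathrm{root}}:=\Id$, define
\[
a_\xi:=b_{\hat\xi}\circ e_\xi,\qquad b_\xi(z):=a_\xi(\ell_\xi z),\qquad\ell_\xi:=(p_\xi/m_\xi)^{1/N}\in[\tfrac12,1).
\]
We call $R_\xi:=a_\xi(I)$ the \emph{box} of $\xi$ and $P_\xi:=b_\xi(I)$ its \emph{core}. The closure of $R_\xi\setminus P_\xi$ is its \emph{collar}. The boxes of the children of $\xi$ tile $P_\xi$. By induction, the box, the core and the collar of $\xi$ have $\lambda$-measure $m_\xi$, $p_\xi$ and $w_\xi$, respectively. By \eqref{eq:theta},
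\begin{equation}
\label{eq:room}
\Lip(a_\xi^{-1}),\ \Lip(b_\xi^{-1})\le(2/\delta)^k\le(2\theta)^{-k}.
\end{equation}

A point of the collar has the form $a_\xi(z)$ with $\ell_\xi\le|z|_\infty\le1$. We give it the coordinates
\[
u:=\frac{z}{|z|_\infty}\in\Sigma,\qquad t:=\frac{1-|z|_\infty^N}{1-\ell_\xi^N}\in[0,1].
\]
They push the uniform probability measure on the collar forward to $\sigma\otimes dt$. Since $\ell_\xi\ge\frac12$ and $1-\ell_\xi^N=w_\xi/m_\xi\ge\eta2^{-k-1}$, the map $z\mapsto(u,t)$ is $C2^k$-Lipschitz.

\medskip
\emph{Step 2: the map.} Let $T_0:=\psi_{\mathrm{root}}\circ\Pi$. For $k\ge1$, obtain $T_k$ from $T_{k-1}$ by redefining it on each box $R_\xi$ of generation $k$ as
\[
T_k:=\begin{cases}
H_{\xi,e_\xi}(u,t)&\text{on the collar of }\xi,\\
\psi_\xi\circ\Pi\circ b_\xi^{-1}&\text{on }P_\xi.
\end{cases}
\]
The two formulas agree on $\partial P_\xi$, where $t=1$. At a point $a_\xi(u)\in\partial R_\xi$, where $t=0$, the new value is
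\[
\psi_{\hat\xi}(\Pi e_\xi(u))=\psi_{\hat\xi}\big(\Pi\,b_{\hat\xi}^{-1}(a_\xi(u))\big)=T_{k-1}(a_\xi(u)).
\]
So $T_k$ is well defined and continuous. By Lemma \ref{lem:homotopy} and \eqref{eq:room}, its Lipschitz constant on a collar of generation $j\le k$ is at most
\[
C_1\theta^j\cdot C2^j\cdot(2\theta)^{-j}=CC_1,
\]
and on a core of generation $k$ it is at most $M\theta^k\Lip(\Pi)(2\theta)^{-k}\le C$. These finitely many polyhedral pieces cover the convex set $I$. Hence $T_k$ is $L$-Lipschitz, with $L=L(n,A,M)$ independent of $k$ and $\rho$.

On a box $R_\xi$ of generation $k$, both $T_k$ and $T_{k-1}$ take values in $B(x_\xi,C_1\theta^k)$, and outside these boxes they coincide. Therefore $T_k$ converges uniformly to an $L$-Lipschitz map $T^\rho$.

\medskip
\emph{Step 3: the image measure.} We have
\[
(T_k)_\#\lambda=\sum_{1\le|\xi|\le k}w_\xi\,\beta_{\xi,e_\xi}+\sum_{|\xi|=k}(\rho[\xi]+w_\xi)\,(\psi_\xi\circ\Pi)_\#\lambda.
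\]
In the second sum the numbers $w_\xi$ add up to $\eta2^{-k}$. Also, $\rho=\sum_{|\xi|=k}\alpha_\xi\rho|_{q_\xi}$, and both $q_\xi$ and the image of $\psi_\xi$ lie within distance $C\theta^k$ of $x_\xi$. So the second sum converges weakly to $\rho$, and
\begin{equation}
\label{eq:image}
T^\rho_\#\lambda=\rho+\Delta(\rho),\qquad\Delta(\rho):=\sum_{|\xi|\ge1}w_\xi\,\beta_{\xi,e_\xi}.
\end{equation}
The measure $\Delta(\rho)$ has total mass $\eta$, and \eqref{eq:generation} gives $\Delta(\rho)\le\eta C_2\mu=\mu/2$. Thus $\rho\mapsto\mu-\Delta(\rho)$ maps $\mathcal K$ into itself.

\medskip
\emph{Step 4: the choice of $\rho$.} Identify measures with their densities, so that $\mathcal K$ is a nonempty, convex, weakly compact subset of $L^2(\mu)$. By Lemma \ref{lem:cut}, each $e_\xi$ is a continuous function of finitely many of the weakly continuous quantities $\rho(q)$. The weights $w_\xi$ are summable and do not depend on $\rho$. Hence, by Lemma \ref{lem:homotopy}, $\rho\mapsto\int f\,d\Delta(\rho)$ is continuous for every $f\in C(X)$. The bound $\Delta(\rho)\le\mu/2$ extends this to every $f\in L^2(\mu)$. The Schauder--Tychonoff theorem now gives $\rho\in\mathcal K$ with $\rho=\mu-\Delta(\rho)$, and for this $\rho$ equation \eqref{eq:image} reads $T^\rho_\#\lambda=\mu$.

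\medskip
\emph{Step 5: the other sources.} It suffices to check that $\lambda$ is a $C(N)$-Lipschitz image of $\gamma_N$ and of $\mu_{\Sph^N}$. For $\gamma_N$, apply $2\Phi-1$ to each coordinate, where $\Phi$ is the Gaussian distribution function. For the sphere, first fold it onto a hemisphere. Then map the hemisphere radially onto a Euclidean ball, sending the polar angle $\varphi$ to the radius
\[
r(\varphi):=\Big(N\int_0^\varphi\sin^{N-1}s\,ds\Big)^{1/N}\in[\sin\varphi,\varphi].
\]
This map preserves volume and is $\frac\pi2$-Lipschitz. Finally, a Euclidean ball can be mapped onto a cube by a bi-Lipschitz map with constant Jacobian \cite{GHKR}.
\end{proof}

\section{Curvature and the chain criterion}
\label{sec:curv}

This section proves Theorem \ref{thm:curv}. Divide the metric by $D$ and put $\kappa:=\max(1,D^2)$. The diameter is now at most $1$, and the curvature bounds hold with an extra factor $\kappa$. The Bishop--Gromov and Bishop inequalities, which are also valid for Alexandrov spaces \cite[\S10]{BGP}, give \eqref{eq:doubling} with $A=A(n,\kappa)$. In cases (a) and (b) they also give
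\begin{equation}
\label{eq:ahlfors}
c\,r^n\le\HH^n(B(x,r))\le C\,r^n\qquad\text{for }0<r\le1,
\end{equation}
with positive constants that depend only on $n,D,v$. It remains to find the chains.

\subsection{Non-collapsed spaces}
Fix one of the types (a), (b). Let $X_i$ be spaces of this type, let $x_i\in X_i$ and $r_i\in(0,1]$, and set $Z_i:=(X_i,d/r_i)$. By Gromov's compactness theorem, a subsequence of $(Z_i,x_i)$ converges in the pointed Gromov--Hausdorff sense to a proper length space $(Y,x_\infty)$. By \eqref{eq:ahlfors}, the convergence is non-collapsed. A point of $Y$ is \emph{regular} if its tangent cones are isometric to $\R^n$. We use two known facts.
\begin{enumerate}
\item[(G1)] The set $\mathcal R$ of regular points is connected and dense in $Y$.
\item[(G2)] If $z_i\in Z_i$ converge to a point of $\mathcal R$, then there is $\varrho>0$ such that, for all large $i$, the open ball of radius $\varrho$ around $z_i$ admits a $2$-bi-Lipschitz homeomorphism $f_i$ onto an open subset of $\R^n$.
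\end{enumerate}

In case (a), $Y$ is an $n$-dimensional Alexandrov space. Its regular set has full measure \cite{OS} and is convex \cite{Pet}, which gives (G1). A regular point has $(n,\varepsilon)$-strainers for every $\varepsilon>0$, and such a strainer lifts to strainers at $z_i$ whose lengths are bounded below. The associated distance coordinates are open and almost isometric on a ball whose radius is controlled by that length \cite[Theorem 9.4]{BGP}, which gives (G2).

In case (b), volume convergence \cite{Col} and Anderson's $\varepsilon$-regularity theorem \cite{And} bound the harmonic radius at $z_i$ from below, which gives (G2); see \cite[\S7]{CC1}. The set $\mathcal R$ has full measure \cite{CC1} and is connected \cite[\S3]{CC2}; see also \cite{CN}.

By a \emph{chart of size $s$} we mean a map $\psi$ from $\BB$ into a metric space such that
\[
\tfrac s2|y-y'|\le d(\psi(y),\psi(y'))\le2s|y-y'|\quad\text{for all }y,y',\qquad B(\psi(0),s/4)\subset\psi(\tfrac12\BB).
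\]
Its \emph{center} is $\psi(0)$. In (G2), normalize $f_i(z_i)=0$. The image of $f_i$ meets the open Euclidean ball of radius $\varrho/2$ in a relatively open and closed set, so it contains that ball. Consequently,
\begin{equation}
\label{eq:charts}
y\mapsto f_i^{-1}(sy)\ \text{ is a chart of size $s$ with center $z_i$, for every }0<s\le\varrho/4.
\end{equation}
Two charts are \emph{nested} if they can be labeled $\psi,\psi'$ so that $\psi'(\BB)\subset\psi(\frac12\BB)$. An \emph{$m$-string at scale $r$} is a sequence of at most $m$ charts, with sizes in $[r/m,mr]$, in which consecutive terms are nested.

Suppose that $Z_i\to Y$ as above. A sequence of charts $\chi_i$ in $Z_i$, defined for large $i$, is \emph{admissible at $p\in Y$} if the centers converge to $p$ and the sizes stay between two positive constants. Two admissible sequences are \emph{equivalent} if there is $m$ such that, for all large $i$, their $i$th terms are the ends of an $m$-string at scale $1$. This is an equivalence relation.

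\begin{lemma}
\label{lem:equiv}
Any two admissible sequences are equivalent.
\end{lemma}

\begin{proof}
Let $(\chi_i)$ be admissible at $p\in Y$, with sizes at least $s_*$. Let $(\chi_i')$ be admissible at a point $p'\in\mathcal R$ with $d(p,p')<s_*/8$. By \eqref{eq:charts}, for every small $s$ and all large $i$ there is a chart $\chi_i''$ of size $s$ with center $\chi_i'(0)$. Its image lies in $B(\chi_i'(0),2s)$. If $s$ is small enough, then for all large $i$ this ball lies both in $\chi_i'(\frac12\BB)$ and in $B(\chi_i(0),s_*/4)\subset\chi_i(\frac12\BB)$. So $(\chi_i)$ and $(\chi_i')$ are equivalent.

By \eqref{eq:charts}, every regular point has an admissible sequence. The previous paragraph shows that its equivalence class depends only on the point, and that this class is locally constant on $\mathcal R$. Since $\mathcal R$ is connected, the class is constant. Since $\mathcal R$ is dense, the same paragraph puts every admissible sequence in this class.
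\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curv} in cases \textup{(a)} and \textup{(b)}]
We claim first that there is $m_0=m_0(n,D,v)$ such that every ball $B(x,r)$ with $r\le1$ contains the image of a chart with size in $[r/m_0,r]$. Otherwise, take counterexamples $(X_i,x_i,r_i)$ with $m_0=i$ and pass to a limit $(Y,x_\infty)$. Applying \eqref{eq:charts} at a regular point within distance $1/2$ of $x_\infty$ gives a contradiction. Let $\psi_{x,r}$ be any chart provided by the claim.

We claim next that there is $m=m(n,D,v)$ such that $\psi_{x,r}$ and $\psi_{x',r/2}$ are the ends of an $m$-string at scale $r$ whenever $d(x,x')\le2r$. Otherwise, take counterexamples with $m=i$ and rescale by $1/r_i$. Pass to a subsequence along which the pointed spaces and the centers of both charts converge. The sizes lie in $[1/(2m_0),1]$, so both sequences are admissible, and Lemma \ref{lem:equiv} gives a contradiction.

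Finally, such a string is an $M$-chain at $(x,r)$ with $M=M(n,D,v)$. Indeed, consecutive charts intersect, so all the images lie in $B(x,5m^2r)$. By \eqref{eq:ahlfors}, a chart $\psi$ of size $s\ge r/m$ satisfies
\[
\psi_\#\LL^n\le(2/s)^n\HH^n\le C(2m)^n\frac{\mu_X}{\mu_X(B(x,r))}.
\]
And if $\psi'(\BB)\subset\psi(\frac12\BB)$, then $\psi'=\psi\circ\tau$ for the $4m^2$-bi-Lipschitz map $\tau:=\psi^{-1}\circ\psi'$.
\end{proof}

\subsection{Collapsed manifolds of bounded curvature}
In case (c) the patches are exponential maps, which may wrap around $X$ many times. Let $R:=\kappa^{-1/2}$. By Rauch's theorem, the singular values of $d\exp_z$ lie in $[\frac12,2]$ on the ball of radius $R$ in $T_zX$. By the Gauss lemma, a path which starts at $\exp_z(w)$ and has length $l<R-|w|$ has a unique lift starting at $w$, and this lift stays in $B(0,|w|+l)$.

Consequently, let $f$ be a Lipschitz map from a Euclidean ball into $X$ with $f(y_0)=\exp_z(w)$, and suppose that $f$ sends all segments issuing from $y_0$ to paths of length less than $R-|w|$. Lifting these paths gives a unique continuous map $\tilde f$ with
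\begin{equation}
\label{eq:lift}
\exp_z\circ\tilde f=f,\qquad\tilde f(y_0)=w,\qquad\Lip(\tilde f)\le2\Lip(f).
\end{equation}
Identify each tangent space isometrically with $\R^n$, in any way, and set $E_{z,s}(y):=\exp_z(sy)$ for $y\in\BB$.

\begin{lemma}
\label{lem:exp}
Let $0<s\le R/4$.
\begin{enumerate}[(i)]
\item $(E_{z,s})_\#\LL^n\le C(n,\kappa)\,\mu_X/\mu_X(B(z,s))$.
\item If $d(z,z')\le s/8$ and $0<s'\le s/8$, then $E_{z',s'}=E_{z,s}\circ\tau$ for a $(4s/s')$-bi-Lipschitz embedding $\tau:\BB\to\frac12\BB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use the counting argument of Cheeger, Gromov \& Taylor \cite{CGT}. Suppose that $x\in B(z,s)$ has $J$ preimages under $\exp_z$ in $B(0,s)$. For $x'\in B(x,s)$, lift a minimizing geodesic from $x$ to $x'$, starting at each of these preimages. By uniqueness of lifts the endpoints are distinct, so $x'$ has at least $J$ preimages in $B(0,2s)$. The area formula gives $J\vol(B(x,s))\le C(n)s^n$. The density of $(E_{z,s})_\#\LL^n$ at $x$, with respect to the volume, is therefore at most
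\[
J(2/s)^n\le C(n)/\vol(B(x,s)).
\]
Since $B(z,s)\subset B(x,2s)$, the claim follows from \eqref{eq:doubling}.

(ii) Choose $w$ with $\exp_z(w)=z'$ and $|w|\le s/8$. By \eqref{eq:lift}, the restriction of $\exp_{z'}$ to $B(0,s')$ lifts through $\exp_z$ to a $4$-Lipschitz map $F$ with $F(0)=w$. Its image lies in $B(0,s/4)$. Likewise, the restriction of $\exp_z$ to $B(0,s/4)$ lifts through $\exp_{z'}$ to a $4$-Lipschitz map $G$ with $G(w)=0$. Then $G\circ F$ is a lift of $\exp_{z'}$ through itself which fixes $0$, so it is the identity. Thus $F$ is $4$-bi-Lipschitz, and we take $\tau(y):=F(s'y)/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curv} in case \textup{(c)}]
Set $\psi_{x,r}:=E_{x,Rr/4}$. Let $d(x,x')\le2r$ and write $s:=Rr/4$. On a minimizing geodesic, choose points $x=z_0,z_1,\dots,z_j=x'$ with consecutive distances at most $s/16$ and $1\le j\le C(\kappa)$. Consider the sequence
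\[
E_{z_0,s},\ E_{z_1,s/16},\ E_{z_1,s/2},\ E_{z_2,s/16},\ E_{z_2,s/2},\ \dots,\ E_{z_j,s/16},\ E_{z_j,s/2}.
\]
It starts at $\psi_{x,r}$ and ends at $\psi_{x',r/2}$. By Lemma \ref{lem:exp}(ii), consecutive terms are $64$-linked. By Lemma \ref{lem:exp}(i) and \eqref{eq:doubling}, every term is a $C(n,\kappa)$-patch at $(x,r)$.
\end{proof}

\section{An obstruction to Lipschitz transport}
\label{sec:obs}

The proof of Theorem \ref{thm:obs} uses the constancy argument familiar from the theory of currents: a Lipschitz map of rank at most $k$ cannot move a $k$-dimensional surface sideways. A related principle for $k=1$ is the factorization through trees of Wenger \& Young \cite{WY}.

\begin{proof}[Proof of Theorem \ref{thm:obs}]
Let $k$ be the largest integer for which there is a Lipschitz map $f:X\to\R^k$ such that the derivative of $F:=f\circ T$ has rank $k$ on a set of positive measure. Points are $\HH^Q$-null, so $T$ is not constant. Taking $f$ to be a distance function, we see that $1\le k\le m$.

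Choose a point at which $F$ is differentiable with rank $k$. After affine changes of coordinates, which preserve null sets, this point is the origin of $\R^k\times\R^{m-k}$ and $F(y,z)=y+o(|y|+|z|)$. Fix $r>0$ such that
\begin{equation}
\label{eq:near}
|F(y,z)-y|\le r/4\qquad\text{for }|y|,|z|\le r.
\end{equation}
Let $U:=\{|f|<r/2\}\subset X$. For almost every $z$ with $|z|<r$, define a signed measure $\nu_z$ on $U$ by
\[
\nu_z(E):=\int_{|y|<r}\mathbf 1_E(T(y,z))\det\partial_yF(y,z)\,dy.
\]

Let $\phi$ be a Lipschitz function on $X$ which vanishes outside $U$. By mollification, the distributional differential of the form $(\phi\circ T)\,dF_1\wedge\dots\wedge dF_k$ is $d(\phi\circ T)\wedge dF_1\wedge\dots\wedge dF_k$. This vanishes almost everywhere, by the maximality of $k$. By \eqref{eq:near}, the form itself vanishes where $3r/4\le|y|\le r$. Its integral in $y$, which is $\int\phi\,d\nu_z$, therefore has zero distributional gradient in $z$. All the measures $\nu_z$ are carried by one compact subset of $X$, so countably many functions $\phi$ determine them. Hence there is a signed measure $\nu$ with $\nu_z=\nu$ for almost every $z$.

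By \eqref{eq:near}, the map $F(\cdot,z)$ has degree one over the open ball of radius $r/2$. So $f(X)$ contains this ball, which gives $k\le Q$. The degree formula also gives $\nu(U)=\LL^k(B(0,r/2))>0$.

Fix $z_0$ with $\nu_{z_0}=\nu$, and let $Y:=T(\{|y|\le r\}\times\{z_0\})$. The set $Y$ carries $\nu$, so $\nu_z(Y\cap U)=\nu(U)>0$ for almost every $z$. For each such $z$, the slice of $T^{-1}(Y)$ at $z$ has positive measure. By Fubini's theorem $\gamma_m(T^{-1}(Y))>0$, and hence $\HH^Q(Y)>0$. As $Y$ is a Lipschitz image of a ball of $\R^k$, this forces $Q\le k$. Thus $Q=k$, and $Y$ is the required set.
\end{proof}

For example, the first Heisenberg group with its Carnot--Carath\'eodory metric has Hausdorff dimension $4$, its Haar measure is a multiple of $\HH^4$, and every Lipschitz image of a subset of $\R^4$ in it is $\HH^4$-null \cite{AK}. Its heat kernel measure is therefore not a Lipschitz image of any $\gamma_m$, although it satisfies a log-Sobolev inequality \cite{Li}.

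\end{document}
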